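\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref,enumerate}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\da}{{\downarrow}}
\newcommand{\sgn}{\mathtt{sgn}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Mull}{{\tt M}}
\newcommand{\SSS}{{\sf S}}
\newcommand{\Par}{{\mathscr P}}
\newcommand{\Cen}{{\mathscr C}}
\newcommand{\T}{{\tt T}}
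\newcommand{\U}{{\tt U}}
\newcommand{\uu}{{\sf u}}
\newcommand{\dd}{{\sf d}}

\begin{document}

\title[Sharp dimension bounds for symmetric groups]{{\bf Sharp lower bounds for dimensions of irreducible modular representations of symmetric groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\dim D^{(n-m,\mu)}$ is at least $\dim D^\mu$ times the number of lattice paths crossing a strip. This bound does not depend on the characteristic and is attained in every characteristic. For $n$ larger than an absolute constant and all $m\leq n/2-1$, we determine the least dimension of an irreducible module whose label and Mullineux conjugate label both have first part at most $n-m$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a field of characteristic $p>0$ and $\SSS_n$ is the symmetric group of degree $n$. As in \cite{JamesBook}, the irreducible $\F\SSS_n$-modules $D^\la$ are indexed by the set $\Par_p(n)$ of $p$-regular partitions of $n$. We define $\la^\Mull$ by $D^{\la^\Mull}\cong D^\la\otimes\sgn$, and write $(n-m,\mu)$ for the partition with first row $n-m$ and remaining rows $\mu$.

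James \cite{JamesDim} proved that $\dim D^{(n-m,\mu)}\sim\binom nm\dim D^\mu$ for fixed $\mu$ and $n\to\infty$, and he found the best polynomial lower bounds for $m\leq4$; see also \cite{Mu}. Kleshchev, Morotti and Tiep \cite[Theorem A]{KMT} proved that
\begin{equation}\label{EKMT}
\dim D^{(n-m,\mu)}\geq C^p_m(n):=\frac1{m!}\prod_{i=0}^{m-1}\big(n-(\delta_p+i)p\big)
\end{equation}
for $m\geq4$ and $n\geq p(\delta_p+m-2)$, where $\delta_2=1$ and $\delta_p=0$ for odd $p$. Later, Kleshchev, Larsen and Tiep \cite[Theorem 3.22]{KLT} obtained the bounds $\binom{\lfloor n/2\rfloor}{m}$ for odd $p$ and $2^m\binom{\lfloor n/3\rfloor}{m}$ for $p=2$, with no condition on $n$.

For $n\geq2m$, let $L_m(n)$ be the number of paths with $n$ steps $\pm1$ which go from $0$ to $n-2m$ without leaving the interval $[0,n-2m]$. Put
$$
F_m(n):=\binom nm-2\binom n{m-1}+\binom n{m-2}.
$$
For $m\leq4$ these are the polynomials of James. Our first theorem extends his bounds to all $m$.

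\begin{MainTheorem}\label{TA}
Let $n\geq 2m$ and $\la=(n-m,\mu)\in\Par_p(n)$. Then
$$
\dim D^\la\ \geq\ L_m(n)\dim D^\mu\ \geq\ F_m(n)\dim D^\mu .
$$
For $\mu=(m)$, the first inequality is an equality if $n-2m+2$ is a power of $p$, and both are equalities if $n-2m+2$ is divisible by a power of $p$ which exceeds $m$.
\end{MainTheorem}

So for every $p$ and $m$ the bound is attained for infinitely many $n$. For $n\geq2m+2$ it implies the bounds of \cite{KMT} and \cite{KLT} quoted above, see Remark~\ref{RCompare}. If $m/n$ tends to a limit in $(0,1/2)$, those bounds are exponentially smaller than $\binom nm$, while $F_m(n)/\binom nm$ stays bounded away from $0$. As $\dim D^\la\leq\binom nm\dim D^\mu$, Theorem~\ref{TA} then gives $\dim D^\la/\dim D^\mu$ up to a constant factor.

It is natural to ask for the exact minimum for each $p$, $n$ and $m$, as Rasala \cite{Ra} did in characteristic $0$. Define the {\em depth} of $\la$ and of $D^\la$ as
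$$\dep\la:=n-\max\{\la_1,\la^\Mull_1\},$$
and let $d_p(n,m)$ be the least dimension of an irreducible $\F\SSS_n$-module of depth at least $m$.

\begin{MainTheorem}\label{TB}
There is a constant $n_0$, independent of $p$ and $m$, with the following property. Let $n\geq n_0$ and $1\leq m\leq n/2-1$. Then $d_p(n,m)$ is the least dimension of a module in the list
\begin{enumerate}[\rm(a)]
\item $D^{(n-j,j)}$, where $j\geq m$ and $\dim D^{(n-j,j)}>1$;
\item $\Lambda^mD^{(n-1,1)}$, if $p$ is odd.
\end{enumerate}
Up to tensoring with $\sgn$, every irreducible module of depth at least $m$ and dimension $d_p(n,m)$ is in this list.
\end{MainTheorem}

The dimensions of all the listed modules are known, see \cite[\S24]{JamesBook} and \cite{Er}. We have not computed $n_0$, and we do not know whether it is needed. To describe the size of $d_p(n,m)$, set
$$
q:=\begin{cases}p^2&\text{if $p\leq3$,}\\ p&\text{if $p\geq5$,}\end{cases}
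\qquad\qquad \ga:=2\cos(\pi/q).
$$

\begin{MainTheorem}\label{TC}
There are constants $c_p,c_p'>0$ such that, whenever $1\leq m\leq n/2-1$,
$$
c_p\min\left\{\binom nm,\ga^n\right\}\leq d_p(n,m)\leq c'_p\min\left\{\binom nm,\ga^n\right\}.
$$
\end{MainTheorem}

In particular, for fixed $p$, all modules of depth at least $n/2-1$ have dimension at least a constant times $\ga^n$, and the base $\ga$ is optimal. For odd $p$ we have $\ga>1.618$, whereas the universal bound \cite[Theorem B]{KMT} is always below $3^{n/3}<1.443^n$. We do not determine $d_p(n,m)$ for $m>n/2-1$.

Theorem~\ref{TA} does not use branching rules. We pair polytabloids which are triangular for the usual order on $\{1,\dots,n\}$, as in the standard basis theorem \cite[\S8]{JamesBook}, with polytabloids which are triangular for the opposite order. (For hooks, a triangular form of the Gram matrix appears in \cite{KM}.) Theorems~\ref{TB} and \ref{TC} also need an induction which controls Jantzen--Seitz partitions, in the spirit of \cite{JamesDim,Mu,KMT}. The paths counted by $L_m(n)$ are, up to conventions at the end points, the culminating paths of \cite{BP} and the bidirectional ballot sequences of \cite{Zh}.

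\section{Main results}

We write $f\ll g$ or $g\gg f$ if $f\leq cg$ for an absolute constant $c>0$. `Large' means larger than an absolute constant. Neither constant may depend on $p$.

\subsection{Preliminaries on modular branching rules}\label{SSBr}
We refer to \cite{KBook,KDec} for the following facts. The residue of a node $(a,b)$ is $b-a\in\Z/p\Z$. The {\em $i$-signature} of $\la$ lists the addable ($+$) and removable ($-$) nodes of residue $i$ from bottom to top. After repeated cancellation of adjacent pairs $-+$, the surviving removable nodes are {\em normal} and the surviving addable nodes are {\em conormal}. Let $\eps_i(\la)$ be the number of $i$-normal nodes and $\eps(\la):=\sum_i\eps_i(\la)$. The lowest $i$-normal node is {\em good}, and removing it gives $\tilde e_i\la$. The inverse operation $\tilde f_i$ adds the highest $i$-conormal node. We write $\la_A$ for $\la$ with the node $A$ removed.

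Let $\la\in\Par_p(n)$. If $A$ is normal and $\la_A$ is $p$-regular, then $D^{\la_A}$ is a composition factor of $D^\la\da_{\SSS_{n-1}}$. If $\eps_i(\la)>0$, then $D^{\tilde e_i\la}$ occurs with multiplicity $\eps_i(\la)$. The top removable node is always normal. The restriction is irreducible if and only if $\eps(\la)=1$, and then $\la$ is called {\em JS}. By \cite{KBrIII}, the map $\Mull$ interchanges $\eps_i,\tilde e_i,\tilde f_i$ with $\eps_{-i},\tilde e_{-i},\tilde f_{-i}$.

Let $p>2$ and let $A$ be removable of residue $i$. When $A$ is removed, its sign becomes $+$, and exactly two other signatures change:
\begin{itemize}
\item in residue $i+1$, either the node directly above $A$ becomes removable or the node directly to its right ceases to be addable;
\item in residue $i-1$, either the node directly to the left of $A$ becomes removable or the node directly below it ceases to be addable.
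\end{itemize}
This has the following consequences.
\begin{enumerate}[\rm(S1)]
\item For $j\neq i$, the $j$-normal nodes of $\la$ are normal for $\la_A$, and $\eps_j(\la_A)\leq\eps_j(\la)+1$. If $A$ is good, all other normal nodes of $\la$ are normal for $\la_A$.
\item If all $(i+1)$-conormal nodes of $\la$ lie in rows below $A$, then $\eps_{i+1}(\la_A)=\eps_{i+1}(\la)+1$.
\end{enumerate}

\subsection{Properties of $L_m(n)$}
For $0\leq g\leq h-2$ with $g\equiv n\pmod 2$, let $N_h(n,g)$ be the number of paths with $n$ steps $\pm1$ from $0$ to $g$ inside $[0,h-2]$. Thus $L_m(n)=N_h(n,h-2)$ for $h=n-2m+2$. We write $\uu$ and $\dd$ for the steps $+1$ and $-1$. A direct calculation gives
\begin{equation}\label{EF}
F_m(n)=\binom nm\frac{(n-2m+2)^2-(n+2)}{(n-m+1)(n-m+2)}.
\end{equation}

\begin{Lemma}\label{LPaths}
Let $n\geq2m$ and $h=n-2m+2$. Then:
\begin{enumerate}[\rm(i)]
\item $L_m(n)=\sum_{i\geq0}F_{m-ih}(n)\geq F_m(n)$.
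\item $L_m(n)\geq(2\cos(\pi/h))^{2m}$.
\item If $n\geq2m+2$, then $L_m(n)\geq C^2_m(n)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By the reflection principle, $L_m(n)=\sum_{i\in\Z}\big(\binom n{m-ih}-\binom n{m-1-ih}\big)$. As $n-m=m+h-2$, the term with index $-1-i$ equals $\binom n{m-2-ih}-\binom n{m-1-ih}$. This gives the equality. The inequality is trivial if $F_m(n)\leq0$, and otherwise all the summands are non-negative by (\ref{EF}).

(ii) The adjacency matrix $J$ of the path graph on $\{0,\dots,h-2\}$ has eigenvalues $2\cos(j\pi/h)$, $0<j<h$. By Cramer's rule,
$$
\sum_kN_h(k,h-2)x^k=\frac{x^{h-2}}{\det(1-xJ)}=x^{h-2}\prod_{1\leq j<h/2}\big(1-4x^2\cos^2(j\pi/h)\big)^{-1},
$$
and each factor has non-negative coefficients.

(iii) We may assume $m\geq1$. If $n=2m+2$, both sides equal $2^m$. If $n=2m+3$, the left side runs through the alternate Fibonacci numbers $3,8,21,\dots$, whose consecutive ratios exceed $5/2$. The right side is $(2m+1)!!/m!$, which starts with $3$ and has ratios at most $5/2$. For $n\geq2m+4$ we have
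$$L_m(n)\geq L_m(n-2)+2L_{m-1}(n-2).$$
Indeed, append $\uu\uu$ to a path of the first kind, and replace the final $\uu$ of a path of the second kind by $\uu\dd\uu$ or by $\dd\uu\uu$. The last three steps distinguish the results. The numbers $C^2_m(n)$ satisfy this recursion with equality, so induction applies.
\end{proof}

\begin{Lemma}\label{LSpec}
Let $3\leq h\leq3\sqrt n$ and $\phi_n(h):=h^{-3}(2\cos(\pi/h))^n$. Then $N_h(n,g)\gg\phi_n(h)$. If $g\leq3$, then also $N_h(n,g)\ll\phi_n(h)$.
\end{Lemma}
\begin{proof}
Put $\theta=\pi/h$. Diagonalizing $J$ and pairing the indices $j$ and $h-j$ gives
$$
N_h(n,g)=\frac4h\sum_{1\leq j<h/2}\sin(j\theta)\sin(j(g+1)\theta)(2\cos j\theta)^n .
$$
We have $|\sin jx|\leq j|\sin x|$, and $\log\cos x+x^2/2$ decreases on $[0,\pi/2)$. So the $j$th term is, in absolute value, at most $j^2e^{-n\theta^2(j^2-1)/2}$ times the first. Since $n\theta^2\geq\pi^2/9$ and $\sum_{j\geq2}j^2e^{-\pi^2(j^2-1)/18}<0.9$, the sum lies between $0.1$ and $1.9$ times its first term. Finally $2/h\leq\sin((g+1)\theta)\leq(g+1)\pi/h$.
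\end{proof}

\subsection{Proof of Theorem~\ref{TA}}\label{SSA}
Let $M^\la$ be the permutation module on $\la$-tabloids, with the bilinear form for which the tabloids are orthonormal. The Specht module $S^\la\subseteq M^\la$ is spanned by the polytabloids $e_\T$, and $D^\la$ is its quotient by the radical of the restricted form. The composition factors $D^\si$ of $M^\la$ satisfy $\si\unrhd\la$.

Cut $\la\in\Par_p(n)$ between two rows into an upper partition $\al$ and a lower partition $\nu$. A $\la$-tableau $\T$ is then cut into an $\al$-tableau $\T^+$ and a $\nu$-tableau $\T^-$. For a subset $I\subseteq\{1,\dots,n\}$ of size $|\nu|$, let $M_I$ be the span of the tabloids whose lower part has entry set $I$. Then $M^\la$ is the orthogonal sum of the $M_I$, and $M_I=M^\al_{I^c}\otimes M^\nu_I$ carries the product form. Here the subscripts on the right indicate the sets of entries.

Call $\T$ {\em ascending} (resp.\ {\em descending}) if, in each column, every entry of $\T^+$ is smaller (resp.\ larger) than every entry of $\T^-$. Let $X_I$ (resp.\ $Y_I$) be the span of the vectors $e_{\T^+}\otimes e_{\T^-}$, taken over the ascending (resp.\ descending) $\T$ such that $\T^-$ has entry set $I$. Let $\rho_I$ be the rank of the pairing $X_I\times Y_I\to\F$, and let $\Sigma(I)$ be the sum of the elements of $I$.

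\begin{Lemma}\label{LCut}
We have $\dim D^\la\geq\sum_I\rho_I$. Moreover, $D^\la$ is a composition factor of $\Ind_{\SSS_{|\al|}\times\SSS_{|\nu|}}^{\SSS_n}(D^\al\boxtimes D^\nu)$.
\end{Lemma}
\begin{proof}
Let $\T^-$ have entry set $I$. The column permutations of $\T$ which preserve $I$ contribute $e_{\T^+}\otimes e_{\T^-}$ to $e_\T$. If $\T$ is ascending, any other column permutation replaces some elements of $I$ by smaller elements of the same columns. Hence
\begin{equation}\label{ELead}
e_\T\in e_{\T^+}\otimes e_{\T^-}+\sum_{\Sigma(I')<\Sigma(I)}M_{I'} .
\end{equation}
If $\T$ is descending, the same holds with $\Sigma(I')>\Sigma(I)$.

Choose $x_{I,a}\in X_I$ and $y_{I,a}\in Y_I$ for $1\leq a\leq\rho_I$ with $\langle x_{I,a},y_{I,b}\rangle=\delta_{a,b}$. Lift them to vectors $\hat x_{I,a},\hat y_{I,a}\in S^\la$ by replacing each $e_{\T^+}\otimes e_{\T^-}$ with $e_\T$. If $\Sigma(I)\leq\Sigma(I')$, then $\hat x_{I,a}$ and $\hat y_{I',b}$ can have a common non-zero component only when $I=I'$, and then only in $M_I$. So in this case $\langle\hat x_{I,a},\hat y_{I',b}\rangle=\delta_{I,I'}\delta_{a,b}$. Ordering the subsets by $\Sigma$, we obtain a unitriangular matrix of inner products of size $\sum_I\rho_I$. This proves the inequality.

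Splitting the column group into cosets shows that $S^\la\subseteq V:=\bigoplus_IS^\al_{I^c}\otimes S^\nu_I$. The quotient of $V$ by the radical of its form is the induced module in the statement. That radical meets $S^\la$ inside the radical of $S^\la$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{TA}]
Cut $\la$ below its first row. Take a path counted by $L_m(n)$, and let $I$ be the set of positions of its steps $\dd$. The path never goes below $0$, so there is an injection $f\colon I\to I^c$ with $f(i)<i$ for all $i$.

Let $\U$ be any $\mu$-tableau with entry set $I$. Above each column of $\U$ put the image under $f$ of the least entry of that column, and complete the first row with the unused elements of $I^c$. The result is ascending. Therefore $X_I=M^{(n-m)}_{I^c}\otimes S^\mu_I$.

The path never goes above its end point, so there is also an injection $f'\colon I\to I^c$ with $f'(i)>i$. Applying $f'$ to the largest entry of each column, we get $Y_I=M^{(n-m)}_{I^c}\otimes S^\mu_I$. Thus $\rho_I=\dim D^\mu$. Now apply Lemmas~\ref{LCut} and \ref{LPaths}(i).
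\end{proof}

For the cases of equality, let $t(n,g)$ be the dimension of $D^{((n+g)/2,(n-g)/2)}$, or $0$ if there is no such module. Put $\chi_w:=(x^{w+1}-x^{-w-1})/(x-x^{-1})$, and let $T_w$ be the character of the indecomposable tilting $SL_2$-module of highest weight $w$. By Schur--Weyl duality \cite{Do,Er},
\begin{equation}\label{ESW}
\chi_1^n=\sum_wt(n,w)T_w .
\end{equation}
If $w+1=\sum_{i=0}^sa_ip^i$ in base $p$ with $a_s\neq0$, then Donkin's formula \cite{Do} (see also \cite{TW}) reads
\begin{equation}\label{EDon}
(x-x^{-1})T_w=(x^{a_sp^s}-x^{-a_sp^s})\prod_{i<s,\ a_i\neq0}(x^{a_ip^i}+x^{-a_ip^i}).
\end{equation}
The next lemma is a routine consequence of these two formulas. It completes the proof of Theorem~\ref{TA}.

\begin{Lemma}\label{LTilt}
Let $Q=p^k>1$.
\begin{enumerate}[\rm(i)]
\item If $g\leq Q-2$, then $t(n,g)\leq N_Q(n,g)$, with equality if $g=Q-2$ or $Q=p$.
\item If $n\geq2m$, $Q>m$ and $Q$ divides $h:=n-2m+2$, then $t(n,h-2)=F_m(n)$.
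\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The ring $\Z[\chi_1]/(\chi_{Q-1})$ has basis $\chi_0,\dots,\chi_{Q-2}$, on which $\chi_1$ acts by the adjacency matrix of a path graph. By (\ref{EDon}), $T_w$ vanishes in this ring for $w\geq Q-1$. Hence
$$\sum_gN_Q(n,g)\chi_g=\sum_{w\leq Q-2}t(n,w)T_w.$$
It remains to note that $T_w-\chi_w$ is a non-negative combination of the $\chi_v$ with $v<w$, and is zero if $w<p$.

(ii) Let $\omega(f)$ be the coefficient of $x^{h-1}$ minus the coefficient of $x^{h+1}$ in $(x-x^{-1})f$. Then $\omega(\chi_1^n)=F_m(n)$, $\omega(T_{h-2})=1$, and $\omega(T_w)=0$ for $w<h-2$. By (\ref{ESW}) it suffices to show that $\omega(T_w)=0$ when $w+1=h+2j-1$ with $1\leq j\leq m$.

Write (\ref{EDon}) as $u(x^Q)v(x)$, where $v$ is the product of the factors with $i<k$. Then $v(x)=v(x^{-1})$. If $2j-1<Q$, then $v$ has degree less than $Q$, and the exponents in $u(x^Q)$ are among $h,h-2Q,\dots$. So the coefficients of $x^{h-1}$ and $x^{h+1}$ are equal. Otherwise $v$ has degree $2j-1-Q\leq Q-3$, and the exponents in $u(x^Q)$ are among $h+Q,h-Q,\dots$. So both coefficients vanish.
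\end{proof}

\begin{Remark}\label{RCompare}
For $n\geq2m+2$, Lemma~\ref{LPaths}(iii) gives (\ref{EKMT}) for $p=2$. Comparing factors shows that $C_m^2(n)$ is also at least each of the two bounds from \cite{KLT}. For odd $p$, (\ref{EKMT}) has content only if $n>p(m-1)$, which forces $n\geq2m+2$. If $m\geq5$, then $C^p_m(n)\leq C^3_m(n)\leq C^2_m(n)$, because $n(n-12)\leq(n-2)(n-10)$, $(n-3)(n-9)\leq(n-4)(n-8)$, and $3i\geq2i+2$ for $i\geq2$. If $m=4$, then \cite{KMT} deduces (\ref{EKMT}) from the bound $F_4(n)$. The only non-trivial case of (\ref{EKMT}) left over is $p=2$, $n=2m+1$, where the exact minimum $2^m$ is given by \cite[Theorem C]{KMT}.
\end{Remark}

\begin{Remark}
The same argument can be applied to all rows at once. A tabloid is a word $w_1\cdots w_n$ of row numbers. If the columns of $\T$ increase (resp.\ decrease), then $\{\T\}$ is the unique tabloid in $e_\T$ which maximizes (resp.\ minimizes) $\sum_i iw_i$. Hence, for every $p$, $\dim D^\la$ is at least the number of words of content $\la$ which are lattice words when read from either end.
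\end{Remark}

\subsection{Two-row partitions and hooks}
In this subsection and the next, $p$ is odd. Put
$$E(n):=(q^{-3}+n^{-3/2})\ga^n .$$
Note that $2^{-n}E(n)$ decreases with $n$.

\begin{Lemma}\label{LE}
We have:
\begin{enumerate}[\rm(i)]
\item $E(n)\ll2^nn^{-3/2}$.
\item If $h\geq3$ and $\min\{q,\sqrt n\}\leq h\leq3\sqrt n$, then $\phi_n(h)\gg E(n)$.
\item If $1\leq j\leq n$, then $2^{-n}nE(n)\ll2^{-j}jE(j)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) We have $q^{-3}(\ga/2)^n\leq q^{-3}e^{-\pi^2n/(2q^2)}\ll n^{-3/2}$.

(ii) If $h\geq\sqrt n$, then $\phi_n(h)\gg2^nn^{-3/2}$ and we use (i). Otherwise $q\leq h<\sqrt n$. Differentiation shows that $\phi_n$ increases on $[3,\sqrt n]$, so $\phi_n(h)\geq\phi_n(q)\geq E(n)/2$.

(iii) This is clear for $j\geq n/2$. For $j<n/2$, the estimate in (i) gives $q^{-3}(\ga/2)^{n-j}\ll n^{-3/2}$. Thus $2^{-n}nE(n)\ll n^{-1/2}(\ga/2)^j\leq2^{-j}jE(j)$.
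\end{proof}

\begin{Lemma}\label{LTwo}
Let $n$ be large and $g\equiv n\pmod2$.
\begin{enumerate}[\rm(i)]
\item If $g\leq3\sqrt n-2$ and $t(n,g)>1$, then $t(n,g)\gg E(n)$.
\item If $g\in\{2,3\}$, then $t(n,g)\ll E(n)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) If $g+2\geq\min\{q,\sqrt n\}$, then $t(n,g)\geq N_{g+2}(n,g)\gg E(n)$ by Theorem~\ref{TA} and Lemmas~\ref{LSpec} and \ref{LE}(ii). Suppose that $g+2<\min\{q,\sqrt n\}$. If $p\geq5$, put $h=\min\{p,\lceil\sqrt n\rceil\}$. By Lemma~\ref{LTilt}(i), $t(n,g)=N_p(n,g)\geq N_h(n,g)\gg E(n)$.

If $p=3$, then $2\leq g\leq6$, since $g\leq1$ gives the sign module. Formula (\ref{EDon}) yields $\chi_1T_7=T_8+T_6+T_2$. Tensor products of tilting modules are tilting, so $t(k,2)\geq t(k-1,7)$ for all $k$ by (\ref{ESW}). Removing $g-2$ nodes from the first row and using the case already treated, we get
$$t(n,g)\geq t(n-g+2,2)\geq t(n-g+1,7)\gg E(n).$$

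(ii) If $q\leq3\sqrt n$, then $t(n,g)\leq N_q(n,g)\ll E(n)$ by Lemmas~\ref{LTilt}(i) and \ref{LSpec}. Otherwise $E(n)\gg2^nn^{-3/2}$, and even the Specht module has dimension $\ll2^nn^{-3/2}$.
\end{proof}

\begin{Lemma}\label{LDepth}
If $\al\in\Par_p(n)$ has two rows and $\dim D^\al>1$, then $\al_1^\Mull\leq n/2+1$.
\end{Lemma}
\begin{proof}
Otherwise $\al^\Mull=(n-m,\mu)$ with $m\geq1$ and $n-2m\geq3$. The path $\uu\uu\uu\dd(\uu\dd)^{m-1}\uu^{n-2m-2}$ is counted by $L_m(n)$, and has $I=\{4,6,\dots,2m+2\}$. Choose $\mu$-tableaux $\U,\U'$ with entry set $I$ and $\langle e_\U,e_{\U'}\rangle\neq0$. Extend them as in \S\ref{SSA} to an ascending $\T$ and a descending $\T'$, taking $f(4)=1$ and $f(i)=i-1$ for $i>4$.

Then $2$ and $3$ lie in the first row of every tabloid in $e_\T$. Let $z$ be the sum of all permutations of $\{2,3,4\}$. The two of these which fix $4$ fix $e_\T$, and the others move $M_I$ into summands $M_{I'}$ with $\Sigma(I')<\Sigma(I)$. None of them increases $\Sigma$ on a tabloid of $e_\T$. So (\ref{ELead}) gives $\langle ze_\T,e_{\T'}\rangle=2\langle e_\U,e_{\U'}\rangle\neq0$, and $z$ does not annihilate $D^{\al^\Mull}$. Hence the corresponding signed sum does not annihilate $D^\al$. But it annihilates $M^\al$, since two of $2,3,4$ share a row in any $\al$-tabloid.
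\end{proof}

Let $D:=D^{(n-1,1)}$ and $n':=\dim D\in\{n-1,n-2\}$. By \cite{Pe} and \cite[24.1]{JamesBook}, the modules $\Lambda^jD$, $0\leq j\leq n'$, are irreducible. The hook module $S^{(n-j,1^j)}$ has $\Lambda^jD$ as a composition factor, and its only other possible composition factor is $\Lambda^{j-1}D$. Also $\Lambda^jD\otimes\sgn\cong\Lambda^{n'-j}D$.

Recall that $(j)^\Mull=((x+1)^y,x^{p-1-y})$, where $j=(p-1)x+y$ and $0\leq y<p-1$. We say that $\la\in\Par_p(n)$ is {\em of hook type} if $\la=(n-j,(j)^\Mull)$ for some $j$.

\begin{Lemma}\label{LHook}
\begin{enumerate}[\rm(i)]
\item If $\la=(n-j,(j)^\Mull)$ is $p$-regular, then $D^\la$ is $\Lambda^jD$ or $\Lambda^{j-1}D$, and $\la^\Mull_1\geq j+1$.
\item Let $1\leq m\leq n/2-1$. Then $\Lambda^mD$ has depth at least $m$. If $\Lambda^jD$ has depth at least $m$, then $m\leq j\leq n'-m$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The partitions $\la$ and $(n-j,1^j)$ have the same number of nodes on each ladder. By James' regularization theorem \cite[\S6.3]{JK}, $D^\la$ is a composition factor of $S^{(n-j,1^j)}$. So $D^{\la^\Mull}$ is a composition factor of $S^{(j+1,1^{n-j-1})}$.

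(ii) We use the $2$-rank, as in \cite{KLT}. For $j\in\{m,n'-m\}$, the module $\Lambda^jD$ contains a common $(-1)$-eigenvector for $m$ disjoint transpositions. A subquotient of $M^\si$ can contain such a vector only if $n-\si_1\geq m$. This proves the first claim. For the second, the label of $\Lambda^jD$ has first part at least $n-j$, and that of $\Lambda^{n'-j}D$ has first part at least $n-n'+j$.
\end{proof}

For $\la\in\Par_p(n)$ put $r(\la):=n-2\dep\la=2\max\{\la_1,\la_1^\Mull\}-n$.

\begin{Lemma}\label{LTail}
Let $n$ be large and $\la=(a,b,\nu)\in\Par_p(n)$, with $1\leq|\nu|\leq3$ and $r(\la)\leq2\sqrt n$. Then $\dim D^\la\gg nE(n)$.
\end{Lemma}
\begin{proof}
Cut $\la$ into $\al=(a,b)$ and $\nu$. If $\dim D^\al=1$, then $D^\al$ is the sign module. By Lemma~\ref{LCut}, $D^{\la^\Mull}$ is then a composition factor of $M^{(a+b,1^{|\nu|})}$, so $\la^\Mull_1\geq n-3$, a contradiction. As $a-b\leq2\sqrt n+3$, Lemma~\ref{LTwo}(i) gives $\dim D^\al\gg E(n)$.

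Put $K=\lfloor2n/5\rfloor$, and let $I$ be a subset of $\{K+1,\dots,n-K\}$ of size $|\nu|$. There are at least $n/5$ such subsets. Consider the standard $\al$-tableaux with entry set $I^c$. At most $\beta:=n^22^{1+3n/5}$ of them have fewer than three entries $\leq K$ in the second row. In each of the others, all entries in the first three columns are at most $K$. Placing it above any $\nu$-tableau with entry set $I$ therefore gives an ascending tableau.

By the standard basis theorem, $X_I\supseteq X'\otimes S^\nu_I$ for a subspace $X'$ of codimension at most $\beta$ in $S^\al_{I^c}$. Reversing the order of $\{1,\dots,n\}$ gives the same for $Y_I$. So $\rho_I\geq(\dim D^\al-2\beta)\dim D^\nu$. Since $2^{3/5}<1.6<\ga$, we get $\rho_I\gg E(n)$ for large $n$. Now apply Lemma~\ref{LCut}.
\end{proof}

\subsection{Growth under restriction}
We continue to assume that $p$ is odd. The aim is to show that, away from two-row partitions and hooks, a suitably weighted count of composition factors doubles at each restriction.

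\begin{Lemma}\label{LStep}
Suppose that $\la\in\Par_p(n)$ has at least three rows, is not of hook type, and has exactly two normal nodes $A$ and $C$. Suppose that $C$ is good and $\ka:=\la_C$ is JS. Put $i=\res A$ and $\tau=\la_A$.
\begin{enumerate}[\rm(i)]
\item $\eps_{i+1}(\tau)=\eps_{i+1}(\la)+1$.
\item If $\res C=i$, then $\tau$ is $p$-regular and $\tau=\tilde f_{i+1}\tilde f_i\tilde e_{i+1}\tilde e_i^2\la$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $\ka=(l_1^{a_1},\dots,l_s^{a_s})$ with $l_1>\dots>l_s>0$ and $0<a_k<p$. Let $R_1,\dots,R_s$ be its removable nodes and $B_1,\dots,B_{s+1}$ its addable nodes, both numbered from the top. Then $\res B_k=\res R_k+a_k$ for $k\leq s$. Since $\ka$ is JS, we have \cite{JS,k2}
\begin{equation}\label{EJS}
l_k-l_{k+1}+a_k+a_{k+1}\equiv0\pmod p\qquad(1\leq k<s),
\end{equation}
that is, $\res R_{k+1}=\res B_k$. So $B_1,\dots,B_{s-1}$ are not conormal, and $C\in\{B_s,B_{s+1}\}$. By (S1), $A$ is normal for $\ka$, so $A=R_1$.

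{\sf Case 1.} {\em $C$ is above $A$.} Then $C=B_1$, $s=1$ and $\la=(l_1+1,l_1^{a_1-1})$ with $3\leq a_1<p$. The addable nodes of $\la$ which are not in rows below $A$ have residues $i+a_1\pm1\neq i+1$. So (i) follows from (S2). As $\res C=i+a_1\neq i$, (ii) is vacuous.

{\sf Case 2.} {\em $C$ is below $A$.} Now $B_1$, of residue $i+a_1$, is the only addable node of $\la$ which is not in a row below $A$. If $a_1>1$, then (i) follows from (S2). If $a_1=1$, then $s\geq2$ and $\res R_2=i+1$, and we claim:
\begin{enumerate}
\item[$(*)$] $R_2$ is removable for $\la$, and $\la$ has no addable node of residue $i+1$ in rows $2,\dots,a_2+1$. If $\res C=i$, then $C$ is in a lower row than $R_2$.
\end{enumerate}
Suppose that $C$ is directly below $R_2$, so that $C=B_3$ and $s\leq3$. If $s=2$, then $\la=(l_1,1^{a_2+1})$. If $s=3$, then $l_3=l_2-1$, so $a_2+a_3=p-1$ by (\ref{EJS}), and $\la=(l_1,l_2^{a_2+1},(l_2-1)^{a_3-1})$. Both partitions are of hook type, a contradiction. So $R_2$ is removable for $\la$.

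If $C$ is in a lower row than $R_2$, the only addable node in rows $2,\dots,a_2+1$ is $B_2$, of residue $i+1+a_2\neq i+1$. Otherwise $C=B_2$, $s=2$ and $\la=(l_1,l_2+1,l_2^{a_2-1})$. The hypotheses on $\la$ give $2\leq a_2\leq p-2$. So $\res C=i+1+a_2\neq i$, and the addable nodes in question have residues $i+1+a_2\pm1\neq i+1$. This proves $(*)$. It shows that $B_1$ is not conormal for $\la$, and (i) follows from (S2).

Now let $\res C=i$. If $\tau$ is not $p$-regular, then $\la$ has $p-1$ rows of length $l_1-1>0$. By (\ref{EJS}), $\ka$ does not. So $C$ ends the last of these rows and $a_2=p-2$. Then $a_1=1$ by (\ref{EJS}), and $C$ is directly below $R_2$, which was excluded. Thus $\tau$ is $p$-regular.

Let $N$ be the node directly above $A$ if $a_1>1$, and let $N=R_2$ if $a_1=1$. Then $N$ is removable for $\tau$ of residue $i+1$, and no $+$ follows it in the $(i+1)$-signature. So $N$ is normal for $\tau$, and by (S1) also for $\tau_C=\ka_A=\tilde e_i^2\la$. Both partitions have $\eps_{i+1}\leq1$ by (S1). Hence $\tilde e_{i+1}\tau=\tau_N$ and $\tilde e_{i+1}\tilde e_i^2\la=(\tau_N)_C$.

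It remains to see that $C$ is good for $\tau_N$. The $i$-signature of $\la$ ends with $A$, and the part strictly between $C$ and $A$ cancels completely. Removing $A$ changes the last sign to $+$. Removing $N$ then inserts a $-$ or deletes a $+$ at a place after $C$ and not after $A$. So in the $i$-signature of $\tau_N$ the part after $C$ cancels completely, and the part before $C$ is the same as for $\la$. Thus $C$ is the only $i$-normal node of $\tau_N$.
\end{proof}

Put $\psi(\la):=\min\{\eps(\la),3\}$.

\begin{Lemma}\label{LGrow}
Suppose that $\la$ and $\la^\Mull$ both have at least three rows and that neither is of hook type. Then $D^\la\da_{\SSS_{n-1}}$ has composition factors $D^{\si^1},\dots,D^{\si^k}$, repeated no more often than their multiplicities, such that
$$\psi(\si^1)+\dots+\psi(\si^k)\geq2\psi(\la),$$
and each $\si^j$ is obtained from $\la$ by at most three operators $\tilde e$ followed by at most two operators $\tilde f$.
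\end{Lemma}
\begin{proof}
Start with the list containing $\eps_i(\la)$ copies of $\tilde e_i\la$ for each $i$. By (S1), $\eps(\tilde e_i\la)\geq\eps(\la)-1$, so this list works if $\eps(\la)\geq3$. It also works if $\eps(\la)\leq2$ and no member is JS. If $\eps(\la)=1$, the single member is not JS. For otherwise $D^\la\da_{\SSS_{n-2}}$ would be irreducible, the transposition $(n-1,n)$ would act as a scalar, and $D^\la$ would have dimension $1$. So we may assume that we are in the situation of Lemma~\ref{LStep}, which then applies to $\la^\Mull$ as well. We need a total of $4$.

If $\res C\neq i$, the list consists of $\ka$ and $\tau=\tilde e_i\la$. Lemma~\ref{LStep}(i), applied to $\la$ and to $\la^\Mull$, gives $\eps_{i\pm1}(\tau)=\eps_{i\pm1}(\la)+1$. So $\eps(\tau)\geq3$, as required.

If $\res C=i$, the list consists of two copies of $\ka$. By Lemma~\ref{LStep}, $D^\tau$ is a composition factor with $\eps_{i+1}(\tau)=1$. Applying that lemma to $\la^\Mull$ and tensoring with $\sgn$, we find a composition factor $D^{\tau'}$ with $\eps_{i-1}(\tau')=1$ and $\tau'=\tilde f_{i-1}\tilde f_i\tilde e_{i-1}\tilde e_i^2\la$. Both $\tau$ and $\tau'$ differ from $\ka$, as $\eps_{i\pm1}(\ka)=0$. If $\tau\neq\tau'$, add both to the list. If $\tau=\tau'$, add $\tau$, which then has $\psi(\tau)\geq2$.
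\end{proof}

Let $\Cen(n)$ be the set of $\la\in\Par_p(n)$ such that $r(\la)\leq2\sqrt n+6$ and both $\la$ and $\la^\Mull$ have at least three rows. We will use the following fact from \cite{JamesDim}, valid for all $p$:
\begin{equation}\label{EMin}
\text{if $m$ is large, $\mu\in\Par_p(m)$ and $\dim D^\mu>1$, then $\dim D^\mu\geq m-2$.}
\end{equation}

\begin{Proposition}\label{PCen}
If $\la\in\Cen(n)$, then $\dim D^\la\gg nE(n)$.
\end{Proposition}
\begin{proof}
Put $W(n):=2^n\min_{1\leq j\leq n}2^{-j}jE(j)$. Then $W(n)\leq2W(n-1)$, and $nE(n)\ll W(n)\leq nE(n)$ by Lemma~\ref{LE}(iii). We show by induction on $n$ that
$$\dim D^\la\geq c\,\psi(\la)W(n)\qquad(\la\in\Cen(n))$$
for a small absolute constant $c>0$. Bounded values of $n$ are covered by the choice of $c$, so let $n$ be large. In Cases 1--3 we prove directly that $\dim D^\la\gg nE(n)$, which suffices if $c$ is small enough. In these cases we may replace $\la$ by $\la^\Mull$.

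{\sf Case 1.} {\em $\la$ or $\la^\Mull$ is of hook type.} Say $\la=(n-j,(j)^\Mull)$. By Lemma~\ref{LHook}(i), both $n-j$ and $j+1$ are at most $n/2+\sqrt n+3$. Hence
$$\dim D^\la\geq\min\left\{\binom{n'}{j},\binom{n'}{j-1}\right\}\gg2^nn^{-1/2}\gg nE(n)$$
by Lemma~\ref{LE}(i).

{\sf Case 2.} {\em Case 1 does not hold, and $r(\la)>2\sqrt n$.} Say $\la=(n-m,\mu)$ with $n-2m=r(\la)$. Then $\dim D^\mu>1$, so $\dim D^\mu\gg n$ by (\ref{EMin}). By (\ref{EF}), $F_m(n)\gg n^{-1}\binom nm\gg2^nn^{-3/2}\gg E(n)$. Now apply Theorem~\ref{TA}.

{\sf Case 3.} {\em $r(\la)\leq2\sqrt n$, and $\la$ or $\la^\Mull$ has at most three nodes below the second row.} Apply Lemma~\ref{LTail}.

{\sf Case 4.} {\em None of the above holds.} Let $\si$ be one of the partitions given by Lemma~\ref{LGrow}. Then $\si$ and $\si^\Mull$ arise from $\la$ and $\la^\Mull$ by removing at most three nodes and adding at most two. So both have at least three rows, and
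$$r(\si)\leq r(\la)+5\leq2\sqrt{n-1}+6.$$
Thus $\si\in\Cen(n-1)$. By induction,
$$\dim D^\la\geq cW(n-1)\sum_j\psi(\si^j)\geq2c\,\psi(\la)W(n-1)\geq c\,\psi(\la)W(n).\qedhere$$
\end{proof}

\subsection{Proof of Theorems~\ref{TB} and \ref{TC}}
Now $p$ is arbitrary again, and $r(\la)=n-2\dep\la$ as before. For $p=2$ we use the bound
\begin{equation}\label{E2}
\dim D^\la\geq\prod_{i\geq2}i^{\la_i}
\end{equation}
from \cite[Lemma 2.7]{KMT}. We also use the basic spin module, which is $D^{(n-j,j)}$ for $j=\lfloor(n-1)/2\rfloor$ and has dimension $2^j$.

\begin{proof}[Proof of Theorem~\ref{TB}]
All the listed modules have depth at least $m$. This is clear for $p=2$, and follows from Lemmas~\ref{LDepth} and \ref{LHook}(ii) for odd $p$.

Let $D^\la$ have depth $\ell\geq m$ and dimension $d_p(n,m)$. If $\la$ or $\la^\Mull$ has at most two rows, then $D^\la$ is in (a) up to sign. If $p$ is odd and $\la$ or $\la^\Mull$ is of hook type, then $D^\la\cong\Lambda^jD$ with $m\leq j\leq n'-m$ by Lemma~\ref{LHook}. Minimality then forces $j\in\{m,n'-m\}$, which is (b) up to sign. Assume that neither holds. We may take $\la=(n-\ell,\mu)$, and then $\dim D^\mu\geq2$. Put $r=n-2\ell$. For large $n$ we find a listed module of smaller dimension, which is a contradiction.

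{\sf Case 1.} {\em $r\geq2\sqrt n$.} Then $n+2\leq(r+2)^2/4$. Since $\dim S^{(n-\ell,\ell)}=\binom n\ell\frac{r+1}{n-\ell+1}$, Theorem~\ref{TA} and (\ref{EF}) give
$$
\frac{\dim D^\la}{\dim S^{(n-\ell,\ell)}}\geq\frac{(r+2)^2-(n+2)}{(r+1)(n-\ell+2)}\dim D^\mu\geq\frac{3(r+2)}{4(n+2)}\dim D^\mu .
$$
If $\ell\leq n/8$, the right side is at least $9/8$. If $\ell>n/8$, it is $\gg\sqrt n$ by (\ref{EMin}). So $D^{(n-\ell,\ell)}$ is smaller than $D^\la$.

{\sf Case 2.} {\em $r<2\sqrt n$ and $p$ is odd.} By Proposition~\ref{PCen}, $\dim D^\la\gg nE(n)$. By Lemma~\ref{LTwo}(ii), the module $D^{(n-j,j)}$ with $j=\lfloor n/2\rfloor-1$ has dimension $\ll E(n)$, and so is smaller.

{\sf Case 3.} {\em $r<2\sqrt n$ and $p=2$.} If $r\geq3$, then Theorem~\ref{TA} and Lemma~\ref{LPaths}(ii) give $\dim D^\la\geq(2\cos(\pi/5))^{n-r}>2^{n/2}$. If $r\leq2$, then $\ell\geq\lfloor(n-1)/2\rfloor$, and $\dim D^\la>2^\ell$ by (\ref{E2}), as $\la_3>0$. In both cases the basic spin module is smaller.
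\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
The module $D^{(n-m,m)}$ has depth $m$, by Lemma~\ref{LDepth} if $p$ is odd. So $1\leq d_p(n,m)\leq\binom nm$, and we may assume that $n$ is large in terms of $p$. The two-row modules used in Cases 2 and 3 above have dimension $\ll\ga^n$. This proves the upper bound.

For the lower bound, let $\la=(n-\ell,\mu)$ have depth $\ell\geq m$, and put $r=n-2\ell$. Choose $\eta>0$ with $(2\cos(\pi/(q+1)))^{1-\eta}\geq\ga$. We apply Theorem~\ref{TA} in three ranges.
\begin{itemize}
\item If $r\geq\eta n$, then (\ref{EF}) gives $\dim D^\la\geq\frac{\eta^2}2\binom n\ell\geq\frac{\eta^2}2\binom nm$.
\item If $q-2<r<\eta n$, then Lemma~\ref{LPaths}(ii) gives $\dim D^\la\geq\ga^n$.
\item If $r=q-2$, the same lemma gives $\dim D^\la\geq\ga^{n-q+2}$.
\end{itemize}
Finally let $r<q-2$. If $p=2$, then $\dim D^\la\geq2^\ell\geq\ga^{n-1}$ by (\ref{E2}). If $p$ is odd, then either $\la\in\Cen(n)$ or one of $\la,\la^\Mull$ has two rows. So $\dim D^\la\gg E(n)\geq q^{-3}\ga^n$ by Proposition~\ref{PCen} or Lemma~\ref{LTwo}(i).
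\end{proof}

\end{document}
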